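# Schur–Weyl duality and Galois correspondence for vertex algebras by averaging and Dedekind's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dong–Ren–Yang duality theorem for a finite automorphism group $G$ of a simple vertex algebra $V$. We compute the commutant of $V^G$ directly. An averaging identity shows that it is spanned by twisted intertwiners, and Dedekind's argument shows that intertwiners with different twists are independent. The proof uses no density theorem, no tensor powers and no structure theory of twisted group algebras. It also covers Tanabe's extension to non-central twists, and it gives complete reducibility and the Galois correspondence with no restriction on $\dim V$.

## 1. Introduction

Throughout, $V$ is a complex vertex algebra and $G\le \operatorname{Aut}V$ is finite. An *ideal* is a subspace that contains $u_nv$ whenever it contains $u$ or $v$. We call $V\neq0$ *simple* if its only ideals are $0$ and $V$. This holds in particular if $V$ is irreducible as a module over itself.

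Modules, defined in §2, carry no grading. They include the $\tau$-twisted modules for all $\tau\in G$. We write $M^g$ for the space $M$ with $v_n$ acting as $(gv)_n$. A set $\mathcal S$ of modules is *$G$-stable* if each $M^g$, for $M\in\mathcal S$ and $g\in G$, is isomorphic to a member of $\mathcal S$. The finite-dimensional algebra $\mathcal A_\alpha(G,\mathcal S)$ of Dong and Yamskulna is recalled in §4.

**Theorem A (duality).** *Let $V$ be simple and of countable dimension. Let $\mathcal S$ be a finite $G$-stable set of pairwise non-isomorphic irreducible modules. Put $\mathcal M=\bigoplus_{M\in\mathcal S}M$ and $\mathcal A=\mathcal A_\alpha(G,\mathcal S)$. Then $\mathcal A$ is semisimple, and:*

1. *the actions of $\mathcal A$ and $V^G$ on $\mathcal M$ commute;*
2. *every irreducible $\mathcal A$-module $W$ occurs in $\mathcal M$;*
3. *its multiplicity space $\operatorname{Hom}_{\mathcal A}(W,\mathcal M)$ is an irreducible $V^G$-module;*
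4. *non-isomorphic $W$ have non-isomorphic multiplicity spaces.*

**Theorem B (Galois correspondence).** *Let $V$ be simple, of any dimension. Then $H\mapsto V^H$ is a bijection from the subgroups of $G$ to the vertex subalgebras of $V$ containing $V^G$. All these subalgebras are simple.*

### Previous results

For vertex operator algebras, the duality is due to Dong–Mason [DM], Dong–Li–Mason [DLM], Dong–Yamskulna [DY] and Miyamoto–Tanabe [MT]. The Galois correspondence in that setting is due to Dong–Mason in special cases and to Hanaki–Miyamoto–Tambara [HMT] in general. Adamović, Lam, Pedić Tomić and Yu [ALPY] treated ungraded modules with trivial stabilizer, and cyclic groups.

Dong, Ren and Yang proved Theorem A when all members of $\mathcal S$ are $\sigma$-twisted for one central $\sigma\in G$ [DRY, Theorem 7.4]. They also proved Theorem B in countable dimension [DRY, Theorem 5.6]. Tanabe [T] obtained Theorem A as stated here, by proving a further associativity lemma and then following their argument. The recent categorical duality in [DNRX] concerns modular tensor categories and does not cover this setting.

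### What is new

The main contribution is the proof. Call a linear map $f$ between modules *$g$-linear* if $fv_n=(gv)_nf$ for all $v$ and $n$. Let $E_g(M)$ be the space of $g$-linear maps $M\to M$. We prove the following directly.

**Theorem C (the commutant).** *Let $V$ be any vertex algebra and $M$ a finite direct sum of irreducible modules.*

* (a) *$M$ is a finite direct sum of irreducible $V^G$-modules.*
* (b) $\operatorname{End}_{V^G}(M)=\sum_{g\in G}E_g(M)$.
* (c) *If $V$ is simple, the sum $\sum_g E_g(M)$ is direct. This part holds for every module $M$.*

For $M=\mathcal M$ this says that $\mathcal A$ is the endomorphism algebra of a semisimple $V^G$-module, and Theorem A follows at once. The following steps of the proof in [DRY], on which [T] also relies, are no longer needed:

* the Jacobson density theorem and the resulting criterion for dual pairs (Corollaries 3.2–3.3, Theorem 4.7);
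* the embeddings of $V^{\otimes n}$ and $V\otimes M$ into spaces of formal series (Lemmas 3.4, 5.1);
* the theorem on tensor powers of a faithful representation, and the passage to projective representations (Lemma 3.6, §6);
* the construction of the irreducible $\mathcal A$-modules and the comparison of multiplicity spaces (Theorem 7.1, Lemma 7.2);
* for Theorem B, the reduction to the group-theoretic theorem of [HMT].

Unlike the results in [DRY] and [T], Theorems B and C need no countability, and Theorem C(a),(b) needs no simplicity.

Several ideas are borrowed. The diagonal in $\bigoplus_gM^g$ is used in [ALPY, §4] for modules with trivial stabilizer, and a graph is used in [ALPY, §5] for cyclic groups. Theorem C(a) is the analogue of a theorem of Lorenz and Passman on fixed rings [LP]. Lemma 1 is known ([LL, §4.5], [T, §2]), but our proof of its first part replaces the residue calculations of [DRY] and [T]. Lemma 2 adapts the Dedekind–Artin proof of independence of characters.

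Apart from the basic identities of vertex algebras, we assume only elementary facts on semisimple modules over a ring.

## 2. Two lemmas

Fix a positive multiple $T$ of $|G|$. A *module* is a vector space $M$ with a linear map
$$V\otimes M\to M((z^{1/T})),\qquad v\otimes w\mapsto Y(v,z)w=\sum_{n\in\frac1T\mathbb Z}v_nw\,z^{-n-1},$$
such that $Y(\mathbf 1,z)=\mathrm{id}$ and, for $u,v\in V$, $w\in M$ and all large integers $k$,
$$F(x,y):=(x-y)^kY(u,x)Y(v,y)w=(x-y)^kY(v,y)Y(u,x)w,\tag{L}$$
$$F(y+z,y)=z^k\,Y(Y(u,z)v,y)w.\tag{A}$$
By (L), the exponents of both $x$ and $y$ in $F$ are bounded below. So $F$ has finitely many terms of each total degree, and the substitution $x^p\mapsto y^p(1+z/y)^p$ in (A) makes sense.

These are the usual locality and associativity, and such modules are the weak $(V,T)$-modules of [T]. Every twisted module satisfies them; the appendix recalls the standard verification. They are clearly preserved by finite direct sums, by $M\mapsto M^g$, and by restriction to a subalgebra.

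Submodules and homomorphisms are defined by the operators $v_n$, so ordinary module theory applies. On a $\tau$-twisted module with $\tau\in G$, elements of $V^G$ have only integral modes, so the restriction is a $V^G$-module in the usual sense.

Note that $x-y$ can be cancelled from any series in which the exponents of one variable are bounded below: look at the lowest power of that variable.

For $X\subseteq M$, let $V\cdot X$ be the span of all $v_nw$ with $v\in V$ and $w\in X$. It contains $X$.

**Lemma 1.** *Let $M$ be a module.*

* (a) *$V\cdot X$ is a submodule for every $X\subseteq M$.*
* (b) *If $V$ is simple, then $Y(v,z)w\ne0$ for all nonzero $v\in V$ and $w\in M$.*

*Proof.* (a) Let $\lambda$ be a linear form on $M$ vanishing on $V\cdot X$. It suffices to show that $\lambda(Y(u,x)Y(v,y)w)=0$ for $u,v\in V$ and $w\in X$. Write $\lambda F=\sum c_{pq}x^py^q$. The form $\lambda$ kills the right side of (A). Taking the part of total degree $d$ on the left and putting $t=z/y$, we get
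$$\sum_{p+q=d}c_{pq}(1+t)^p=0 .$$
This sum is finite. The series $(1+t)^p$ are linearly independent, being eigenvectors of $(1+t)\frac{d}{dt}$ with distinct eigenvalues. Hence $\lambda F=0$, and we cancel $(x-y)^k$.

(b) Fix $w\neq0$ and let $I=\{v: Y(v,z)w=0\}$. If $u$ or $v$ lies in $I$, then $F=0$ by (L), so all $u_nv$ lie in $I$ by (A). Thus $I$ is an ideal. It does not contain $\mathbf 1$, so it is zero. ∎

**Lemma 2.** *Let $V$ be simple, $U\subseteq V$ a subalgebra and $M$ a $V$-module. Let $g_1,\dots,g_s\in G$ have distinct restrictions to $U$. If $w_1,\dots,w_s\in M$ satisfy*
$$\sum_iY(g_iv,y)w_i=0\quad\text{for all }v\in U,\tag{1}$$
*then all $w_i$ are zero.*

*Proof.* Let $K$ be the space of solutions $\mathbf w=(w_i)$ of (1). It is stable under two kinds of operators.

* *$(w_i)\mapsto(a_nw_i)$ for $a\in V$.* Apply $(x-y)^kY(a,x)$ to (1), commute the fields by (L), and cancel $(x-y)^k$.
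* *$(w_i)\mapsto((g_iu)_nw_i)$ for $u\in U$.* This is the action of $u_n$ on the $U$-module $\bigoplus_iM^{g_i}$. Equation (1) says that the sum of the coordinates vanishes on $U\cdot\mathbf w$, and $U\cdot(u_n\mathbf w)\subseteq U\cdot\mathbf w$ by Lemma 1(a).

Suppose $K\neq0$, and choose $0\ne\mathbf w\in K$ with the fewest nonzero entries. Putting $v=\mathbf 1$ in (1) shows that there are at least two, say $w_1$ and $w_2$. Choose $u\in U$ with $g_1u\neq g_2u$. For every $n$, the tuple
$$\big((g_iu-g_1u)_nw_i\big)_i$$
lies in $K$ and has fewer nonzero entries than $\mathbf w$. By Lemma 1(b), its second entry is nonzero for some $n$. This is a contradiction. ∎

## 3. Proof of Theorem C

For any module $M$, put $\widetilde M=\bigoplus_{g\in G}M^g$. Define the diagonal $\iota:M\to\widetilde M$ and the average $\pi:\widetilde M\to M$ by
$$\iota w=(w)_{g\in G},\qquad \pi\big((w_g)_{g\in G}\big)=\frac1{|G|}\sum_gw_g .$$
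Then $\pi\iota=\mathrm{id}$, and for $v\in V$ we have
$$\pi\,v_n\,\iota=\bar v_n,\qquad\text{where }\ \bar v=\frac1{|G|}\sum_g gv\in V^G .$$
For a $V^G$-submodule $X\subseteq M$, put $\widehat X=V\cdot\iota X$. By Lemma 1(a) it is a $V$-submodule of $\widetilde M$, and the last identity gives
$$\iota X\subseteq\widehat X,\qquad \pi\widehat X=X.\tag{2}$$
A $V$-endomorphism $P$ of $\widetilde M$ is a matrix of homomorphisms $P_{g,h}:M^h\to M^g$, that is, of elements $P_{g,h}\in E_{gh^{-1}}(M)$. Hence
$$\pi P\iota=\frac1{|G|}\sum_{g,h}P_{g,h}\ \in\ \sum_gE_g(M)\ \subseteq\ \operatorname{End}_{V^G}(M).\tag{3}$$

In (a) and (b), $M$ is semisimple of finite length, and therefore so is $\widetilde M$.

**(a)** Given a $V^G$-submodule $X$, choose a $V$-linear projection $P$ of $\widetilde M$ onto $\widehat X$. By (2) and (3), $\pi P\iota$ is a $V^G$-linear projection of $M$ onto $X$. So $M$ is semisimple over $V^G$. By (2), the map $X\mapsto\widehat X$ preserves strict inclusions, so $M$ has finite length over $V^G$.

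**(b)** Let $f\in\operatorname{End}_{V^G}(M)$. Its graph $\Gamma$ is a $V^G$-submodule of $M\oplus M$. The first projection maps $\widehat\Gamma\subseteq\widetilde M\oplus\widetilde M$ onto $\widehat M$. By semisimplicity, it has a $V$-linear section $\xi\mapsto(\xi,P\xi)$, and $P:\widehat M\to\widetilde M$ extends to an endomorphism of $\widetilde M$.

For $w\in M$ we have $(\iota w,P\iota w)\in\widehat\Gamma$. Applying $\pi$ gives $(w,\pi P\iota w)\in\Gamma$, by (2) for $\Gamma$. Thus $f=\pi P\iota$, and (3) applies.

**(c)** Suppose $\sum_gf_g=0$ with $f_g\in E_g(M)$. Applying this to $Y(v,y)w$ gives $\sum_gY(gv,y)f_gw=0$ for all $v\in V$ and $w\in M$. By Lemma 2 with $U=V$, every $f_gw$ is zero. ∎

## 4. Proof of Theorem A

**The algebra $\mathcal A$.** Countability is used only for Dixmier's form of Schur's lemma, which the definition of $\mathcal A$ requires. An irreducible module $M=V\cdot w$ has countable dimension. So does the division algebra $\operatorname{End}_V(M)$, which embeds in $M$ by $f\mapsto fw$. A non-scalar element would generate a field $\mathbb C(t)$, of uncountable dimension. Hence $\operatorname{End}_V(M)=\mathbb C$.

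For $M\in\mathcal S$ and $g\in G$, let $gM$ be the member of $\mathcal S$ isomorphic to $M^{g^{-1}}$. A $g$-linear map $M\to N$ is the same as a homomorphism $M^{g^{-1}}\to N$. So the $g$-linear maps $M\to gM$ are the multiples of one bijection $\phi_M(g)$, and those from $M$ to other members of $\mathcal S$ are zero. Take $\phi_M(1)=\mathrm{id}$, and define the cocycle $\alpha$ by
$$\phi_{hM}(g)\phi_M(h)=\alpha_M(g,h)\phi_M(gh).$$
As in [DY] and [DRY, §7], the algebra $\mathcal A$ has basis $g\otimes e(M)$, for $g\in G$ and $M\in\mathcal S$, with product
$$(g\otimes e(N))(h\otimes e(M))=\delta_{N,hM}\,\alpha_M(g,h)\;gh\otimes e(M).$$
The element $g\otimes e(M)$ acts as $\phi_M(g)$ on $M$ and as zero on the other summands of $\mathcal M$.

**The proof.** For fixed $g$, these operators form a basis of $E_g(\mathcal M)$, by the preceding paragraph. So Theorem C(b),(c) says that the action is an isomorphism
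$$\mathcal A\ \cong\ \operatorname{End}_{V^G}(\mathcal M).$$
By Theorem C(a), we can write
$$\mathcal M=\bigoplus_{i=1}^r W_i\otimes L_i,$$
where the $L_i$ are pairwise non-isomorphic irreducible $V^G$-modules and the $W_i$ are nonzero finite-dimensional vector spaces. Since $\mathcal A$ is finite-dimensional, so is each division algebra $\operatorname{End}_{V^G}(L_i)$, which therefore equals $\mathbb C$. Thus
$$\mathcal A\cong\prod_{i=1}^r\operatorname{End}_{\mathbb C}(W_i).\tag{4}$$
So $\mathcal A$ is semisimple, its irreducible modules are exactly $W_1,\dots,W_r$, and the multiplicity space of $W_i$ is $L_i$. ∎

**Remark 1 (the labelling in [DRY]).** The description by orbits and stabilizers can be read off from (4). Let $e_M=1\otimes e(M)$, and let $G_M$ be the stabilizer of $M$. Then
$$\mathbb C^{\alpha_M}[G_M]=e_M\mathcal Ae_M\cong\prod_i\operatorname{End}(e_MW_i),\qquad M=\bigoplus_ie_MW_i\otimes L_i .$$
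So the nonzero $e_MW_i$ are exactly the irreducible modules of this twisted group algebra. Each has multiplicity space $L_i$ in $M$. Since $\mathcal Ae_M\cong\prod_i\operatorname{Hom}(e_MW_i,W_i)$, its induced module $\mathcal Ae_M\otimes_{e_M\mathcal Ae_M}e_MW_i$ is $W_i$.

Members of one orbit are isomorphic over $V^G$. For $M$ and $N$ in different orbits, $\operatorname{Hom}_{V^G}(M,N)=e_N\mathcal Ae_M=0$. Hence the $L_i$ are indexed by pairs consisting of an orbit representative $M$ and an irreducible $\mathbb C^{\alpha_M}[G_M]$-module. This is the form of [DRY, Theorem 7.4]. Taking $\mathcal S=\{V\}$ or $\mathcal S=\{M\}$ gives their Theorems 5.5 and 6.7.

**Remark 2 (different twists).** On a $\tau$-twisted module, $(\tau v)_n=e^{-2\pi in}v_n$. By Lemma 1(b), a nonzero twisted module of a simple $V$ therefore determines $\tau$. So irreducible modules with different twists are automatically non-isomorphic in our sense, and Theorem A applies to sets $\mathcal S$ that mix twists.

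## 5. Proof of Theorem B

Let $Dv=v_{-2}\mathbf 1$. We use two standard identities on $V$ [LL, §3.1]:
$$[D,v_n]=-nv_{n-1},\qquad Y(u,z)v=e^{zD}Y(v,-z)u .$$
By the second, every $D$-stable submodule of $V$ is an ideal. So $V$ is irreducible under the modes together with $D$. Hence $\widetilde V$ is semisimple under these operators, with $D$ acting coordinatewise. (If $V$ is irreducible over itself, $D$ can be omitted throughout.)

**Surjectivity.** Let $U\supseteq V^G$ be a subalgebra. It is $D$-stable, and so is $\widehat U$ by the first identity. So there is a $V$-linear projection $P$ of $\widetilde V$ onto $\widehat U$. By (2) and (3), the map $q=1-\pi P\iota$ has kernel $U$, and $q=\sum_gq_g$ with $q_g\in E_g(V)$.

Let $H\le G$ be the pointwise stabilizer of $U$, so that $U\subseteq V^H$. Representatives $g_1,\dots,g_s$ of $G/H$ have distinct restrictions to $U$. Put $w_i=\sum_{g\in g_iH}q_g\mathbf 1$. For $v\in V^H$,
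$$q\,Y(v,z)\mathbf 1=\sum_iY(g_iv,z)w_i .$$
The left side vanishes for $v\in U$, so all $w_i$ are zero by Lemma 2. The left side therefore vanishes for all $v\in V^H$. Its constant term is $qv$, so $V^H\subseteq\ker q=U$.

**Injectivity.** If $g\in G$ fixes $V^H$ pointwise, then $\sum_{h\in H}gh=\sum_{h\in H}h$ as operators on $V$. The elements of $G$ are linearly independent operators by Theorem C(c), so $g\in H$. Thus $V^H$ determines $H$.

**Simplicity.** Let $I$ be a nonzero ideal of $V^H$. Then $I$ is $D$-stable, so $V\cdot I$ is a nonzero $D$-stable submodule and equals $V$. Averaging over $H$ gives $V^H=V^H\cdot I=I$. If $V$ is irreducible over itself, the same argument applied to a submodule $I$ shows that $V^H$ is irreducible over itself. ∎

## Appendix. Twisted modules satisfy (L) and (A)

Let $M$ be $\tau$-twisted, with $\tau\in G$. By linearity we may assume $\tau u=e^{-2\pi ia}u$ with $a\in\frac1T\mathbb Z$, so that $u_n=0$ on $M$ unless $n\in a+\mathbb Z$. The twisted Jacobi identity reads
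$$z^{-1}\delta\Big(\frac{x-y}{z}\Big)Y(u,x)Y(v,y)w-z^{-1}\delta\Big(\frac{y-x}{-z}\Big)Y(v,y)Y(u,x)w=\Delta_a\,Y(Y(u,z)v,y)w,$$
where, by binomial expansion,
$$\Delta_a=y^{-1}\Big(\frac{x-z}{y}\Big)^{-a}\delta\Big(\frac{x-z}{y}\Big)=\sum_{n\in a+\mathbb Z}x^{-n-1}(y+z)^n .$$
Take $k\ge0$ with $z^kY(u,z)v\in V[[z]]$, and multiply the identity by $z^k$. On the left, this is the same as multiplying by $(x-y)^k$. The right side now has no negative powers of $z$, so the coefficient of $z^{-1}$ gives (L).

The two delta expressions on the left differ by $\Delta_0$ [LL, §2.3]. The identity thus becomes
$$\Delta_0\,F(x,y)=\Delta_a\,z^kY(Y(u,z)v,y)w .$$
Its coefficient of $x^{-a-1}$ is (A) multiplied by the invertible series $(y+z)^a$.

## References

Statement numbers refer to the arXiv versions.

[ALPY] D. Adamović, C. H. Lam, V. Pedić Tomić, N. Yu, *On irreducibility of modules of Whittaker type: twisted modules and nonabelian orbifolds*, arXiv:2212.14137.

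[DLM] C. Dong, H. Li, G. Mason, *Compact automorphism groups of vertex operator algebras*, Int. Math. Res. Not. (1996); arXiv:q-alg/9608009.

[DM] C. Dong, G. Mason, *On quantum Galois theory*, Duke Math. J. 86 (1997); arXiv:hep-th/9412037.

[DNRX] C. Dong, S.-H. Ng, L. Ren, F. Xu, *Categorical orbifold theory*, arXiv:2611.15630.

[DRY] C. Dong, L. Ren, C. Yang, *Orbifold theory for vertex algebras and Galois correspondence*, arXiv:2302.09474.

[DY] C. Dong, G. Yamskulna, *Vertex operator algebras, generalized doubles and dual pairs*, Math. Z. 241 (2002); arXiv:math/0006005.

[HMT] A. Hanaki, M. Miyamoto, D. Tambara, *Quantum Galois theory for finite groups*, Duke Math. J. 97 (1999); arXiv:q-alg/9709041.

[LL] J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Progress in Mathematics 227, Birkhäuser, 2004.

[LP] M. Lorenz, D. S. Passman, *Observations on crossed products and fixed rings*, Comm. Algebra 8 (1980).

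[MT] M. Miyamoto, K. Tanabe, *Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra*, J. Algebra 274 (2004); arXiv:math/0112054.

[T] K. Tanabe, *A Schur–Weyl type duality for twisted weak modules over a vertex algebra*, arXiv:2303.15692.
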